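# Spin Gap of a Fractional-Statistics Gas with Gapless Phonons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gas of spin 1/2 semions is proved to have a spin gap in the thermodynamic limit, even though its density oscillations are gapless. The gas has the pair attraction that makes its ground state exactly known, and its gauge field is cut off algebraically at a distance $R$. For every $R>0$ the gap is bounded below independently of the number of particles. For large $R$ it equals $\hbar\omega_c$ up to a relative error of order $(a_0/R)^2\ln(R/a_0)$, where $a_0$ is the magnetic length. No effective Hamiltonian or diagrammatic approximation is used. The gas without the attraction is not covered.

## I. INTRODUCTION

This paper asks whether a spin 1/2 fractional-statistics gas can keep a spin gap when its density oscillations are gapless. In mean-field theory both spins fill one Landau level, and flipping a spin costs the cyclotron energy $\hbar\omega_c$. Girvin *et al.* [1] solved for the ground state of the gas with a contact attraction, and obtained a spin gap in the single-mode approximation. Levy and Laughlin [2] observed that a flipped spin can repel the other particles and so lower the cyclotron energy around itself. For the gas without attraction, they modeled this effect by a coupling to phonons and estimated $\Delta=(0.2\pm0.2)\hbar\omega_c$. A 10% change in the sound speed nearly closed their gap, and they left its existence open.

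Later work shows that the danger is real. In a three-component version of the soluble gas, Li *et al.* [3] constructed flavor excitations of arbitrarily low energy by depleting the density. They also gave one-loop and variational arguments that a gap returns when a repulsion restores linear sound. Greiter and Wilczek [4] obtained a gap for the soluble gas in an applied magnetic field, where there are no phonons. Variational calculations [5] support a superfluid ground state for ideal semions. We know of no published proof that an anyon gas with gapless density oscillations has a spin gap in the thermodynamic limit.

Our system consists of $N=2n$ spin 1/2 fermions with the Hamiltonian

$$
\mathcal H=\sum_i\frac1{2m}\Big|\mathbf P_i+\frac ec\mathbf A_i\Big|^2-\frac{\hbar^2}{2m}\sum_{i<j}\frac{R}{(r_{ij}^2+R^2)^{3/2}},\tag{1.1}
$$

$$
\mathbf A_i=\frac{\hbar c}{2e}\,\hat{\mathbf z}\times\sum_{j\ne i}\frac{\mathbf r_i-\mathbf r_j}{r_{ij}^2}\left(1-\frac{R}{\sqrt{r_{ij}^2+R^2}}\right).\tag{1.2}
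$$

It differs from the Hamiltonian of Ref. [2] in two ways. It includes the attraction of Ref. [1], spread over the flux tube, and the cutoff is algebraic instead of Gaussian. The flux profile is that of an image monopole at a distance $R$ from the plane [6]. Its tail gives the ground state the $1/r$ Jastrow exponent characteristic of phonons [7]. At density $\bar\rho$, the natural scales and the single dimensionless parameter are

$$
\hbar\omega_c=\frac{\pi\hbar^2\bar\rho}{m},\qquad a_0=(\pi\bar\rho)^{-1/2},\qquad \kappa=\frac{R^2}{a_0^2}.\tag{1.3}
$$

To exclude edge states, we place the gas on a sphere of radius $L\ge R$, as specified in Section II. The ground state is a singlet. The spin gap $\Delta$ is the least energy needed to reach a state of nonzero total spin.

Our result is the following. *For each $\kappa_0>0$ there is a constant $C$, independent of $N$ and $L$, such that for all $\kappa\ge\kappa_0$*

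$$
\frac{\hbar\omega_c}{1+\eta}\le\Delta\le(1+\eta)\,\hbar\omega_c,\qquad \eta=C\,\frac{\ln(2+\kappa)}{\kappa}.\tag{1.4}
$$

*The threshold of the spin susceptibility obeys the same bounds. At each wave number $q=\sqrt{\ell(\ell+1)}/L$, with $\ell\ge1$, the density response contains a singlet excitation of energy*

$$
\hbar\omega_q\le C\hbar\omega_cR\,q+\frac{\hbar^2q^2}{2m}.\tag{1.5}
$$

Thus the spin gap survives for arbitrarily small $R/a_0$, while the singlet spectrum is gapless. The lower bound degenerates as $\kappa_0\to0$, as Ref. [3] leads one to expect.

The result has limitations. We have not evaluated $C$. The proof uses the attraction in an essential way, so it does not decide the question for the particular Hamiltonian of Ref. [2]. Moreover, the ground-state energy per particle of (1.1) vanishes at every density, so the stiffness of this gas comes from the flux tail and not from a pressure.

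The mechanism is simple. A flipped spin is cheap only inside a void. The flux tails of the surrounding particles thread a void of radius $r$ with about $\bar\rho Rr$ flux quanta, and the corresponding lowest-Landau-level orbitals are empty. The number of such orbitals is fixed, so equally many particles must be excited. These can be cheap only inside a still larger void. Repeating the argument eventually requires a void larger than the sample.

From now on $\hbar=m=R=1$, so that $\omega_c=\kappa=N/4L^2$. The area of the sphere is $\Omega=4\pi L^2$, and $d(x,y)$ is the chord distance. The letters $C$ and $c$ denote positive constants that depend only on $\kappa_0$ and may change from line to line. The sign $\asymp$ means equality up to such constants.

## II. LADDER OPERATORS

We first write the Hamiltonian as a sum of squares and find the commutators of its factors. This construction follows Refs. [1,4,8].

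The flux profile on the sphere is the case $r=1$ of the Poisson kernel

$$
p_r(x,y)=\sum_{\ell m}\tau^\ell\,Y_{\ell m}(x)Y_{\ell m}(y)=\frac1\Omega\,\frac{1-\tau^2}{[(1-\tau)^2+\tau d^2/L^2]^{3/2}},\tag{2.1}
$$

where $\tau=e^{-r/L}$ and the $Y_{\ell m}$ are real orthonormal harmonics. For $1\le r\le L$ the explicit formula gives

$$
p_r\asymp\frac{r}{(r+d)^3},\qquad|\nabla p_r|\le\frac{Cp_r}{r+d},\qquad|\nabla^2p_r|\le\frac{Cp_r}{(r+d)^2}.\tag{2.2}
$$

Let $G$ be the solution of $-\nabla^2G=2\pi(p_1-1/\Omega)$ with zero mean. By (2.1) it is a smooth positive semidefinite kernel.

Give each particle a uniform monopole field of $n-1$ flux quanta, with covariant derivative $\bar\partial=\frac12(D_1+iD_2)$ in an orthonormal frame. We call a one-particle function holomorphic if $\bar\partial$ annihilates it. These functions span a space of dimension $n$. Conjugating $\bar\partial$ by $e^{-\phi/2}$ changes the magnetic field to

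$$
B[\phi]=\tfrac12\nabla^2\phi+2\pi(n-1)/\Omega.\tag{2.3}
$$

The Hamiltonian is

$$
\mathcal H=\sum_iQ_i^\dagger Q_i,\qquad Q_i=\sqrt2\,J\bar\partial_iJ^{-1},\qquad J=\exp\Big[\tfrac12\sum_{i<j}G(x_i,x_j)\Big].\tag{2.4}
$$

Particle $i$ sees the field $B_i-\pi/\Omega$, where

$$
B_i=\sum_{j\ne i}b_{ij},\qquad b_{ij}=\pi p_1(x_i,x_j).
$$

In terms of the kinetic momenta, $\mathcal H=\frac12\sum_i\Pi_i^2-\sum_{i<j}b_{ij}+\kappa/2$. Apart from the constant, this is the spherical form of (1.1). Its only zero mode is the singlet $\Psi_0$, equal to $J$ times a Slater determinant of all $n$ holomorphic functions for each spin.

The operator $Q_i$ raises the monopole flux of particle $i$ by two quanta, and we use the same symbols on the resulting spaces. The $Q_i$ commute with each other. The commutator $\mathcal L_{ij}=[Q_i,Q_j^\dagger]$ has diagonal entries $B_i+3\pi/\Omega$, which include the curvature $4\pi/\Omega$.

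For $i\ne j$, take frames parallel along the arc joining the two particles, and let $\theta$ be its angle. With primes denoting derivatives in arc length,

$$
\mathcal L_{ij}=-2\bar\partial_i\partial_jG=\frac12\Big[G''+\frac{G'}{L\sin\theta}\Big]=\frac12\Big[\nabla^2G+\frac{G'}{L}\tan\frac\theta2\Big].
$$

Let $\bar b_{ij}$ be the average of $\pi p_1(x_i,\cdot)$ over the points farther from $x_i$ than $x_j$ is. Gauss's law on that cap gives $G'=2L(\bar b_{ij}-\pi/\Omega)\cot(\theta/2)$. Therefore

$$
\mathcal L_{ii}=B_i+3\pi/\Omega,\qquad\mathcal L_{ij}=-(b_{ij}-\bar b_{ij}).\tag{2.5}
$$

Since $0\le\bar b_{ij}\le b_{ij}$, the matrix $\mathcal L$ is diagonally dominant and hence positive. The same formula gives $-G'\le(\ln d)'$. As $\nabla^2G$ is bounded, it follows that

$$
G(x,x)-G(x,y)\le\ln[1+d(x,y)]+C.\tag{2.6}
$$

We shall also need the gas with $k$ particles *pinned* at arbitrary points. Pinned particles still contribute to $J$ and $B_i$. The wavefunction is antisymmetric among the mobile particles of each spin, and $\mathcal H_k$ is the sum (2.4) over mobile particles. With $i$ and $j$ mobile,

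$$
Q_i\mathcal H_k=\mathcal H_kQ_i+\sum_j\mathcal L_{ij}Q_j.\tag{2.7}
$$

This is the identity behind Hörmander's estimates [9], which have recently been applied to the one-component plasma [10].

## III. LANDAU-LEVEL OCCUPANCY

Let $P_i$ project onto the kernel of $Q_i$ at fixed positions of the other particles. The sum $\mathcal N=\sum_i(1-P_i)$ over mobile particles measures the number outside the lowest Landau level. In this section we show that

$$
\mathcal N\le\sum_iQ_i^\dagger B_i^{-1}Q_i,\tag{3.1}
$$

and that, when no particles are pinned,

$$
S_z\le\mathcal N.\tag{3.2}
$$

The first inequality follows from $1-P_i=Q_i^\dagger(Q_iQ_i^\dagger)^{-1}Q_i$ and $Q_iQ_i^\dagger\ge B_i$.

The second is not immediate, because $P_i$ depends on the other coordinates. We reduce it to free fermions by a Hubbard–Stratonovich transformation, a device used in a similar way for classical spins in Ref. [11]. Let $\varphi$ be the real Gaussian field with mean zero, covariance $G$ and law $d\mathbb P$. Given a normalized state $\Psi=Jf$, define a probability distribution for the positions $X$ and the field by

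$$
e^{-NG(x,x)/2}\,|f(X)|^2\exp\Big[-\sum_{j=1}^N\varphi(x_j)\Big]\,dX\,d\mathbb P(\varphi).\tag{3.3}
$$

We write $\mathbb E$ for averages in this distribution.

Completing the square shows that $X$ has density $|\Psi|^2$. At fixed $X$,

$$
\varphi=\Phi+\zeta,\qquad\Phi=-\sum_{j=1}^NG(\cdot,x_j),\tag{3.4}
$$

where $\zeta$ has law $d\mathbb P$. At fixed $\varphi$, the particles are in the fermion state proportional to $fe^{-\sum_j\varphi(x_j)/2}$.

Let $P^\varphi$ be the one-body projector onto the $n$ orbitals $he^{-\varphi/2}$ with $h$ holomorphic. Let $\mathcal N_\varphi$ count the mobile particles outside these orbitals. The number of empty orbitals, summed over both spins, is then $\mathcal N_\varphi+k$.

Write $P_i\Psi=Jf_i$, so that $f_i$ is holomorphic in $x_i$. An orthogonal projection gives the best approximation, so

$$
\big\|(1-P_i^\varphi)fe^{-\sum_j\varphi(x_j)/2}\big\|^2\le\int|f-f_i|^2e^{-\sum_j\varphi(x_j)}dX.
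$$

Averaging with the normalization of (3.3) turns the right side into $\|(1-P_i)\Psi\|^2$. Hence

$$
\mathbb E\langle\mathcal N_\varphi\rangle\le\langle\mathcal N\rangle.\tag{3.5}
$$

For $k=0$, the ordinary Pauli principle gives $\mathcal N_\varphi\ge N_\uparrow-n=S_z$. This proves (3.2).

If $B_i$ could be replaced by its mean, (3.1) and (3.2) would give the gap $\omega_c$. The remaining task is to control the places where $B_i$ is small.

## IV. VOIDS AND CLUSTERS

We now define a quantity $\xi(x)$ that measures how far a configuration departs from uniform density near the point $x$. Dense clusters must be included along with voids, because they enlarge the matrix $\mathcal L$. Every estimate in this section holds configuration by configuration.

The smoothed field and its scaled deviation are

$$
\beta_r(y)=\pi\sum_{j=1}^Np_r(y,x_j),\qquad D(y,r)=r\,[\beta_r(y)-\kappa].\tag{4.1}
$$

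Fix a maximal set of points separated by at least $1/(1+\kappa)$, and call it the grid. Define $\xi(x)$ as the smallest $s\ge1$ such that

$$
D(y,r)^2\le s\,[s+r+d(x,y)]\tag{4.2}
$$

for all grid points $y$ and all integers $1\le r\le L$. We abbreviate $\xi(x_i)$ to $\xi_i$. The triangle inequality in (4.2) gives

$$
\xi(x')^2\le\xi(x)\,[\xi(x)+d(x,x')],\tag{4.3}
$$

and in particular $|\xi(x)-\xi(x')|\le d(x,x')$.

The value of $\xi$ controls the local density. If $y$ is the grid point nearest to $x$, then

$$
|\beta_r(y)-\kappa|\le\xi/r+\sqrt{2\xi/r}.\tag{4.4}
$$

Taking $r\asymp\min(t,L)$ shows that the number of particles within a distance $t\ge1$ of $x$ obeys

$$
N(x,t)\le Ct\,[\kappa t+\xi(x)].\tag{4.5}
$$

Taking $r=1$, and using $|\nabla\ln\beta_1|\le C$ to pass from $y$ to $x$, gives

$$
|\beta_1(x)-\kappa|\le C\xi(x),\qquad|B_i-\kappa|\le C\xi_i.\tag{4.6}
$$

The field is also bounded below:

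$$
\frac1{B_i}\le\frac1\kappa+\frac{C\xi_i}{\kappa^2},\qquad\frac1{\beta_1(x)}\le C\xi(x).\tag{4.7}
$$

For $\xi\le c\kappa$ this follows from (4.6). Otherwise choose $r=\lceil C_1\xi/\kappa\rceil$ with $C_1$ large. If $r\le L$, then (4.4) gives $\beta_r(y)\ge3\kappa/4$, of which any one particle contributes at most $C/r^2\le\kappa/4$. Since $p_1(x,\cdot)\ge c\,p_r(y,\cdot)/r$, the field is at least $c\kappa/r\ge c\kappa^2/\xi$. If $r>L$, the same bound follows from $p_1\ge c/L^3$ and $N=4\kappa L^2$.

Next, $\xi$ changes slowly as the particles move. At fixed $x$,

$$
\sum_j[\xi(x)+\xi_j]\,|\nabla_j\ln\xi(x)|^2\le C\kappa.\tag{4.8}
$$

To see this, note that $\xi$ is a maximum of finitely many Lipschitz functions. Almost everywhere, either its gradient vanishes or it is determined by a pair $(y,r)$ for which (4.2) is an equality. In the second case $|D|\ge\xi$ and $|\nabla_j\ln\xi|\le2|\nabla_jD|/|D|$. With $d_j=d(y,x_j)$, Eqs. (2.2) and (4.3) give

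$$
|\nabla_jD|^2\le\frac{Cp_r(y,x_j)}{(r+d_j)^2},\qquad\xi(x)+\xi_j\le2|D|\sqrt{1+d_j/r}.
$$

The left side of (4.8) is thus at most $C\beta_r(y)/|D|\le C(\kappa+|D|)/|D|\le C\kappa$.

We shall use this smoothness in the form

$$
\sum_j\big|\nabla_j\sqrt{\xi_i}\big|^2+\sum_{j\ne i}b_{ij}\big(\sqrt{\xi_i}-\sqrt{\xi_j}\big)^2\le C\kappa\sqrt{\xi_i}.\tag{4.9}
$$

The first sum is at most $C\kappa$, by (4.3) and (4.8). For the second, divide the particles into shells about $x_i$ with outer radii $t=1,2,4,\dots$. By (4.5), the $b_{ij}$ in one shell add up to at most $C\kappa(t+\xi_i)/t^2$. By (4.3), the squared difference is at most $t^2/\xi_i$ for $t\le\xi_i$, and at most $\sqrt{2\xi_it}$ for $t>\xi_i$. The total is at most $C\kappa(1+\ln\xi_i)$, which proves (4.9).

## V. EXCITATIONS REQUIRED BY A VOID

A large void or cluster cannot form unless many particles leave the lowest Landau level. For any point $x$ and any state with $0\le k\le N$ pinned particles, we shall prove that

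$$
\langle\xi(x)\rangle\le C\,[\langle\mathcal N\rangle+k+\ln(2+\kappa)].\tag{5.1}
$$

The idea is that a filled level holds one particle of each spin per flux quantum, up to logarithmic errors, even in an irregular field.

We begin by writing $D$ as a difference between particle number and flux. For each label $a=(y,r,\pm)$, set

$$
u_a=\pm\pi r\sum_{s=r}^\infty\,[p_s(y,\cdot)-1/\Omega].\tag{5.2}
$$

Convolution with $p_1$ takes $p_s$ to $p_{s+1}$. The sum therefore telescopes to give

$$
\pm D(y,r)=\sum_{j=1}^Nu_a(x_j)-\frac1{2\pi}\int\Phi\,\nabla^2u_a.\tag{5.3}
$$

The terms of (5.2) with $s\le L$ are bounded by (2.2). For $s>L$, the series (2.1) bounds the bracket by $CL^{-2}e^{-s/L}$ and its Laplacian by $CL^{-4}e^{-s/L}$. Thus

$$
|u_a|\le C,\qquad|\nabla^2u_a|\le Cp_r(y,\cdot).\tag{5.4}
$$

These bounds are where the algebraic flux tail is essential.

Now fix $\varphi$, write $P=P^\varphi$, and fill this level with particles of one spin. Their joint density is proportional to $\prod_{i<j}d(z_i,z_j)^2\prod_ie^{-\varphi(z_i)}$. Their mean density is

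$$
K(z)=P(z,z)=\max_{h\ \mathrm{holomorphic}}\frac{|h(z)|^2e^{-\varphi(z)}}{\int|h|^2e^{-\varphi}}.\tag{5.5}
$$

Define

$$
\psi(z)=\int K(w)\ln d(z,w)^2\,dw-\varphi(z),\qquad M(z)=1+\frac1{K(z)}+\max_{d(z,w)\le1}K(w).
$$

Note that $M\ge3$.

We bound the variation of $\psi$ by moving one particle, as is done for Coulomb gases in Ref. [12]. Given a particle at $z$, the others have density $K(w)-e_z(w)$. The exchange hole $e_z(w)=|P(z,w)|^2/K(z)$ has integral one and satisfies $e_z\le K$. The ratio $K(z')e^{\varphi(z')}/K(z)e^{\varphi(z)}$ is the conditional average of $\prod_id(z',z_i)^2/d(z,z_i)^2$ over those other particles. Two applications of Jensen's inequality give

$$
\begin{aligned}
\psi(z')-\psi(z)&\le\ln\frac{K(z')}{K(z)}+\int e_z(w)\ln\frac{d(z',w)^2}{d(z,w)^2}\,dw\\
&\le\ln\frac{K(z')}{K(z)}+2\ln\Big[1+d(z,z')\int\frac{e_z(w)}{d(z,w)}\,dw\Big].
\end{aligned}
$$

The last integral is at most $CM(z)$. Exchanging $z$ and $z'$, we obtain

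$$
|\psi(z)-\psi(z')|\le C\ln\big\{M(z)M(z')[1+d(z,z')]\big\}.\tag{5.6}
$$

Since $u_a$ has zero mean, $\int u_aK=\frac1{4\pi}\int(\varphi+\psi)\nabla^2u_a$. We may subtract from $\psi$ its average with weight $p_r(y,\cdot)$. Then (5.4) and (5.6) yield

$$
\Big|\int u_aK-\frac1{4\pi}\int\varphi\nabla^2u_a\Big|\le CI_a,\qquad I_a=\int p_r(y,z)\ln\big\{M(z)[1+d(y,z)]\big\}\,dz.\tag{5.7}
$$

This estimate also controls fluctuations. Let $\Gamma(\mu)=\ln\det(Pe^{\mu u_a}P)$ for $0\le\mu\le1$, with the determinant taken on the range of $P$. Then $\Gamma'(\mu)$ is $\int u_aK$ evaluated in the field $\varphi-\mu u_a$. By (5.5), this change of field alters $M$ by a bounded factor, and $|\int u_a\nabla^2u_a|\le C$. Hence (5.7) holds with $\Gamma'(\mu)$ in place of $\int u_aK$.

The second derivative $\Gamma''(\mu)$ is the squared Hilbert–Schmidt norm of the map $h\mapsto u_ah$, taken modulo holomorphic functions. The norms on both spaces vary by bounded factors with $\mu$, so $\Gamma''(\mu)\asymp\Gamma''(0)$. Integrating in $\mu$ gives

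$$
\Gamma(1)\le\frac1{4\pi}\int\varphi\nabla^2u_a+CI_a,\qquad\Gamma''(0)\le CI_a.\tag{5.8}
$$

We next pass from the filled level to arbitrary states. The Schwarz inequality gives the one-body bound

$$
e^{u_a}\le T+C(1-P),\qquad T=Pe^{u_a}P+Pe^{u_a}(1-P)e^{u_a}P.\tag{5.9}
$$

The second term of $T$ has trace

$$
\frac12\iint|P(z,w)|^2\big[e^{u_a(z)}-e^{u_a(w)}\big]^2\le C\,\Gamma''(0).
$$

Also $Pe^{u_a}P\ge cP$. Therefore $\ln\det T\le\Gamma(1)+C\Gamma''(0)$.

Tensor powers preserve (5.9). For one spin, the antisymmetric tensor power of its right side is diagonal in an occupation-number basis. Each eigenvalue is at most $\det T$, times a factor $C$ for every empty orbital and every excited particle. Including both spins and the pinned particles, we find

$$
e^{Z_a}\le e^{C(\mathcal N_\varphi+k)},\qquad Z_a=\sum_{j=1}^Nu_a(x_j)-\frac1{2\pi}\int\varphi\nabla^2u_a-C_2I_a,\tag{5.10}
$$

for a suitable constant $C_2$.

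Put $\lambda_a=r+d(x,y)$, so that $\sum_a\lambda_a^{-4}\le C(1+\kappa)^2$. The logarithm is operator monotone. Hence the function $Z=\ln\sum_a\lambda_a^{-4}e^{Z_a}$ is bounded, as an operator, by $C[\mathcal N_\varphi+k+\ln(2+\kappa)]$. By (3.5),

$$
\mathbb EZ\le C\,[\langle\mathcal N\rangle+k+\ln(2+\kappa)].\tag{5.11}
$$

To show that $I_a$ is only logarithmic, we need the bound

$$
\mathbb E[M(z)\mid X]\le C\kappa\,\xi(z)^5.\tag{5.12}
$$

Suppose that $|B[\phi]|\le\delta^{-2}$ on a disk of radius $\delta\le1$. Solving Poisson's equation on the disk produces a local holomorphic function $h_0$ with $|h_0|^2e^{-\phi}\asymp1$. For $\phi=\varphi$, the mean-value inequality applied to $h/h_0$ in (5.5) gives $K\le C\delta^{-2}$ at the center. Now

$$
B[\varphi]=\beta_1-2\pi/\Omega+\tfrac12\nabla^2\zeta.
$$

By (2.1), the field $\nabla^2\zeta$ and its first two derivatives have bounded variance. Sobolev's inequality then bounds the mean of $\max|\nabla^2\zeta|$ over a disk of radius two. Together with (4.6), this bounds the conditional mean of the last term of $M$ by $C\kappa\xi(z)$.

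For the term $1/K$, we insert into (5.5) a function $h$ that depends only on $X$. By (2.6), $e^{\zeta(z)-\zeta(w)}$ has mean at most $C(1+d)$, where $d=d(z,w)$. Thus

$$
\mathbb E[1/K(z)\mid X]\le C\,\frac{\int|h|^2e^{-\Phi}(1+d)\,dw}{|h(z)|^2e^{-\Phi(z)}}.\tag{5.13}
$$

We construct $h$ using the Hörmander–Demailly theorem [9], in the following form. Suppose that $\phi$ is smooth apart from logarithmic poles, and that $B[\phi]+1/L^2\ge\beta$ as a distribution, with $\beta$ positive and continuous. Then $\bar\partial g=\sigma$ has a solution satisfying $\int|g|^2e^{-\phi}\le2\int|\sigma|^2e^{-\phi}/\beta$ whenever the right side is finite.

With $\xi=\xi(z)$, take

$$
\phi=\Phi+\ln d^2-\tfrac32\ln(d^2+C_3^2\xi^2).
$$

Since $\nabla^2d^2\le4$, Eqs. (4.3) and (4.7) show that, for $C_3$ large,

$$
B[\phi]+\frac1{L^2}\ge\beta_1-\frac{3}{d^2+C_3^2\xi^2}\ge\frac{c}{\xi+d}.
$$

Let $h_0$ be the local holomorphic function for $\Phi$ on the disk of radius $\delta=(C\kappa\xi)^{-1/2}$ about $z$. Let $\vartheta$ be a cutoff supported in that disk, equal to one for $d\le\delta/2$, with $|\nabla\vartheta|\le C/\delta$. The theorem solves $\bar\partial g=h_0\bar\partial\vartheta$ with

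$$
\int|g|^2e^{-\phi}\le C\xi^4\delta^{-2}\le C\kappa\xi^5.
$$

The factor $d^{-2}$ in $e^{-\phi}$ forces $g(z)=0$. The function $h=\vartheta h_0-g$ is therefore holomorphic and equals $h_0$ at $z$. Because $e^{-\phi}\ge c(1+d)e^{-\Phi}$, Eq. (5.13) completes the proof of (5.12).

We can now assemble these estimates. Jensen's inequality, (5.12) and (4.3) give

$$
\mathbb E[I_a\mid X]\le C\ln[(2+\kappa)\,\xi(x)\,\lambda_a].
$$

For each $X$ there is a label $a$ with $\pm D\ge\frac12[\xi(x)+\sqrt{\lambda_a}]-2$. If $\xi(x)>1$, take a pair that makes (4.2) an equality. If $\xi(x)=1$, take $r=1$ and the nearest grid point. In both cases choose the sign that makes $\pm D$ nonnegative. Since $\zeta$ has mean zero, (5.3) gives

$$
\mathbb E[Z\mid X]\ge\pm D-4\ln\lambda_a-C_2\,\mathbb E[I_a\mid X]\ge\tfrac14\xi(x)-C\ln(2+\kappa).
$$

Averaging over $X$ and using (5.11) proves (5.1).

## VI. SPIN GAP

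Equation (5.1) says that a void requires excited particles, while (3.1) says that excited particles are cheap only in a void. We combine these statements by induction on the number of pinned particles.

Define

$$
\gamma=\min(1,c_1\kappa),\qquad E_k=\gamma\kappa\Big(2-\frac1{k+1}\Big),\qquad s_k=2^kC_4\ln(2+\kappa).\tag{6.1}
$$

We shall choose $c_1$ small and then $C_4$ large. Until the last paragraph of this section, the constants $C$ depend on neither. The statement to be proved is:

$(\mathrm A_k)$ *For any $k$ pinned particles and any point $x$, every state that vanishes wherever $\xi(x)<s_k$ has $\langle\mathcal H_k\rangle\ge E_k$.*

For $k=N$, Eq. (5.1) gives $\xi<s_N$ in every configuration once $C_4$ is large. No such state exists, so $(\mathrm A_N)$ holds. We therefore assume $(\mathrm A_{k+1})$.

Our first step is to bound $\mathcal N$ in low-energy eigenstates. Let $W$ be either zero or the following potential. It equals $4\gamma\kappa$ where $\xi(x)\le s_k/2$, vanishes where $\xi(x)\ge s_k$, and is linear in $\ln\xi(x)$ in between. Let $\Psi$ be a normalized eigenstate of $\mathcal H_k+W$ with eigenvalue $E\le E_k$. Set $V^2=E$ if $W=0$, and $V^2=2\gamma\kappa$ otherwise. We claim that

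$$
\langle\mathcal N\rangle\le\frac{V^2}{\kappa}\Big(1+\frac{Cs_k}{\kappa}\Big).\tag{6.2}
$$

Put $v_i=Q_i\Psi$, so that $\|v\|^2\equiv\sum_i\|v_i\|^2\le V^2$. As $W$ is Lipschitz, $\Psi$ has three square-integrable derivatives. Equation (2.7) then gives

$$
(\mathcal H_k+W-E)v_i+\sum_j\mathcal L_{ij}v_j=-\sqrt2\,(\bar\partial_iW)\Psi.\tag{6.3}
$$

Following Agmon's method [13], we introduce the weights

$$
F_i=\max\big(\sqrt{\xi_i}-\sqrt{s_{k+1}},\,0\big).
$$

We take the scalar product of (6.3) with $F_i^2v_i$, sum over $i$, and keep the real part.

The first term is

$$
\mathrm{Re}\langle F_i^2v_i|\mathcal H_k|v_i\rangle=\langle F_iv_i|\mathcal H_k|F_iv_i\rangle-\frac12\int\sum_j|\nabla_jF_i|^2|v_i|^2.
$$

At fixed $x_i$, the function $F_iv_i$ is a state with $k+1$ pinned particles, and it vanishes wherever $\xi(x_i)<s_{k+1}$. We discard the positive term $Q_i^\dagger Q_i$ and apply $(\mathrm A_{k+1})$ to obtain

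$$
\langle F_iv_i|\mathcal H_k|F_iv_i\rangle\ge E_{k+1}\|F_iv_i\|^2.
$$

For the matrix term, positivity of $\mathcal L$ and the bound $|\mathcal L_{ij}|\le b_{ij}$ give

$$
\mathrm{Re}\sum_{ij}F_i^2v_i^*\mathcal L_{ij}v_j=\sum_{ij}\Big[F_iF_j+\tfrac12(F_i-F_j)^2\Big]v_i^*\mathcal L_{ij}v_j\ge-\frac12\sum_{i\ne j}b_{ij}(F_i-F_j)^2|v_i|^2.
$$

Both error terms are controlled by (4.9). For the right side of (6.3), Eq. (4.8) gives $\sum_iF_i^2|\nabla_iW|^2\le C\kappa^2V^2$. Using $W\ge0$ and $\sqrt{\xi_i}\le F_i+\sqrt{s_{k+1}}$, we arrive at

$$
(E_{k+1}-E_k)\,\|Fv\|^2\le C\kappa\big(\sqrt{s_{k+1}}\,V^2+V\|Fv\|\big).\tag{6.4}
$$

Since $E_{k+1}-E_k\ge\gamma\kappa/(k+2)^2$, this implies

$$
\|Fv\|^2\le C\gamma^{-2}(k+2)^4\sqrt{s_{k+1}}\,V^2\le s_{k+1}V^2.
$$

The last step holds for all $k$ once $C_4$ is large, because $s_k$ grows geometrically and $\gamma\ge\min(1,c_1\kappa_0)$. Consequently

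$$
\sum_i\int\xi_i|v_i|^2\le2\|Fv\|^2+2s_{k+1}\|v\|^2\le8s_kV^2.
$$

Inserting (4.7) into (3.1) now proves (6.2).

Our second step is to deduce $(\mathrm A_k)$. Suppose that it fails at some point $x$, and take the nonzero potential $W$ for that point. The offending state does not feel $W$, so the ground state of $\mathcal H_k+W$ has $E<E_k<2\gamma\kappa$. In this ground state $\langle W\rangle<2\gamma\kappa$. Hence $\xi(x)>s_k/2$ with probability at least one half, and $\langle\xi(x)\rangle\ge s_k/4$. Equations (5.1) and (6.2) then require

$$
\frac{s_k}{4}\le C\,[c_1s_k+k+\ln(2+\kappa)].\tag{6.5}
$$

Choose $c_1$ so that $Cc_1\le1/8$. For $C_4$ large, (6.5) is false for every $k$. This contradiction completes the induction.

Finally, let $\Psi$ be an eigenstate of $\mathcal H$ with energy $E$ and total spin $S\ge1$, chosen with $S_z=S$. Either $E>E_0=\gamma\kappa$, or (6.2) applies with $k=0$ and $W=0$. In the second case (3.2) gives

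$$
1\le S\le\frac E\kappa\Big[1+C\,\frac{\ln(2+\kappa)}{\kappa}\Big].\tag{6.6}
$$

Enlarging the constant in $\eta$ makes $\gamma\ge1/(1+\eta)$. In both cases, therefore, $E\ge\kappa/(1+\eta)$. This is the lower bound in (1.4). The spin density connects the singlet ground state only to triplets, so the imaginary part of the spin susceptibility vanishes below this energy at every wave number.

## VII. SINGLE-MODE BOUNDS

It remains to bound the spin gap from above and to show that the density oscillations are gapless. Both facts follow from frequency moments of the states

$$
\Psi_{\ell m}=\sum_i\epsilon_iY_{\ell m}(x_i)\,\Psi_0,\tag{7.1}
$$

where $\epsilon_i=\sigma_i^z$ for the spin response and $\epsilon_i=1$ for the density response. The ratio

$$
\bar\omega=\frac{\sum_m\langle\Psi_{\ell m}|\mathcal H^2|\Psi_{\ell m}\rangle}{\sum_m\langle\Psi_{\ell m}|\mathcal H|\Psi_{\ell m}\rangle}
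$$

is a weighted mean of the positive excitation energies in that response. At least one of them does not exceed $\bar\omega$.

Here $v_i=Q_i\Psi_{\ell m}=\sqrt2\,\epsilon_i\,\bar\partial Y_{\ell m}(x_i)\Psi_0$. Rotational invariance makes $\sum_m|\bar\partial Y_{\ell m}|^2$ and $\sum_m|\bar\partial^2Y_{\ell m}|^2$ constant on the sphere. Equation (2.7) therefore gives

$$
\bar\omega=\frac{q^2}{2}-\frac1{L^2}+\frac{\sum_m\langle v|\mathcal L|v\rangle}{\sum_m\|v\|^2}.\tag{7.2}
$$

At fixed $x_i$, the ground state is a state with one pinned particle and $\mathcal N=0$. By (5.1), its average of $\xi_i$ obeys

$$
\langle\xi_i\rangle\le C\ln(2+\kappa).\tag{7.3}
$$

For the spin response, take $\ell=1$, so that the first two terms of (7.2) cancel. The matrix $2\bar\partial_x\partial_yG(x_i,x_j)$ is the covariance of the variables $\sqrt2\,\bar\partial\zeta(x_i)$. It is thus positive semidefinite, and its diagonal is bounded. It follows that $\mathcal L$ is at most the diagonal matrix with entries $B_i+C$. Equations (4.6) and (7.3) give

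$$
\bar\omega\le\kappa+C\ln(2+\kappa),\tag{7.4}
$$

which is the upper bound in (1.4).

For the density response, Eq. (2.5) gives

$$
\sum_{ij}v_i^*\mathcal L_{ij}v_j=\frac{3}{4L^2}\sum_i|v_i|^2+\sum_{i<j}\Big[(b_{ij}-\bar b_{ij})|v_i-v_j|^2+\bar b_{ij}\big(|v_i|^2+|v_j|^2\big)\Big].
$$

In the mean square over $m$, one further derivative of $\bar\partial Y_{\ell m}$ costs at most a factor $q$. Hence

$$
\sum_m|v_i-v_j|^2\le C\min(1,q^2d_{ij}^2)\sum_m|v_i|^2.
$$

Equation (2.2) also gives $\bar b_{ij}\le Cb_{ij}\min[1,(1+d_{ij})^2/L^2]$, and $1/L^2\le q^2$. By (4.5) and (7.3), the mean number of particles within a distance $t\ge1$ of a given particle is at most $C\kappa t^2$. Summing over shells, we obtain

$$
\bar\omega\le\frac{q^2}{2}+C\sum_{t=1,2,4,\dots}\frac\kappa t\,\min(1,q^2t^2)\le\frac{q^2}{2}+C\kappa q.\tag{7.5}
$$

This is (1.5). At fixed density and fixed $R$, the lowest singlet excitation energy thus falls at least as fast as $N^{-1/2}$, while the spin gap stays within the bounds (1.4).
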